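\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nw}{\mathbb{N}_\omega}
\newcommand{\lv}{\operatorname{lv}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\up}[1]{[#1\leftarrow\omega]}
\newcommand{\PN}{\mathrm{PN}}
\newcommand{\F}{\mathcal{F}}

\title{Liveness and Games for Very-Well-Structured Counter Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Very-WSTS were introduced by Blondin, Finkel and Goubault-Larrecq as a general setting for Karp-Miller trees. Their decision procedure for LTL needs an extra hypothesis, which they verified only for Petri nets and $\omega$-Petri nets, and it gives no complexity bound. We prove that LTL model checking, parity games and LTL games are decidable for every Presburger-definable very-WSTS on counters. For Petri nets extended with any finite set of such operations, model checking is EXPSPACE-complete and games are 2EXPTIME-complete. For polynomial updates with natural coefficients we obtain a dichotomy: an extension of Petri nets either consists of very-WSTS and has these same complexities, or has undecidable LTL model checking and uncomputable covers. In particular, LTL model checking is EXPSPACE-complete for post-self-modifying nets and for $\omega$-Petri nets, which answers two open questions. The upper bounds rest on a reduction of nonlinear counter updates to an additive energy condition on sets of counters.
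\end{abstract}

\section{Introduction}

\subsection{Context}

Well-structured transition systems (WSTS) give a uniform explanation of why safety is decidable for Petri nets and their monotone extensions~\cite{FS01}. Liveness is more fragile. It is decidable for Petri nets~\cite{Esp94}, but not for broadcast protocols~\cite{EFM99} or lossy counter machines~\cite{May03}. One would like to know which operations can be added to Petri nets while keeping liveness decidable, and at what cost.

\subsection{Karp-Miller trees and very-WSTS}

The Karp-Miller tree~\cite{KM69} describes the \emph{cover} of a Petri net, that is, the downward closure of its reachability set. Similar trees exist for post-self-modifying nets~\cite{Val78}, strongly increasing $\omega$-recursive nets~\cite{FMP04} and $\omega$-Petri nets~\cite{GHPR15}. Blondin, Finkel and Goubault-Larrecq~\cite{BFG20} unified these constructions in the class of \emph{very-WSTS}. Its main axiom asks that a transition be strictly monotone on $\omega$-markings wherever it preserves the number of $\omega$'s.

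They showed that LTL is decidable for effective classes of very-WSTS in which one can also decide whether a regular language contains a sequence that can be iterated. They established this last hypothesis for Petri nets and $\omega$-Petri nets, where the effect of a sequence is determined by its Parikh image. They left open the decidability of LTL for post-self-modifying nets, and its complexity for $\omega$-Petri nets.

\subsection{Model checking and games}

In 1978, Rackoff~\cite{Rac78} bounded covering and self-covering runs of Petri nets by induction on the number of small counters, matching the EXPSPACE lower bound of Lipton~\cite{Lip76}. In 1997, Habermehl~\cite{Hab97} extended the upper bound to linear-time model checking. Rackoff-style bounds were later obtained for coverability and boundedness of strongly increasing affine nets~\cite{BFP12}, for termination of $\omega$-Petri nets~\cite{GHPR15}, and for coverability of invertible affine nets~\cite{SS24}.

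With additive updates, parity games in which one player must keep the counters non-negative are decidable~\cite{BJK10,AMSS13} and 2EXPTIME-complete~\cite{CS14,JLS15,CJLS17}.

\subsection{Contributions}

We consider systems whose state space is $Q\times\N^d$ with $Q$ finite. This includes all the models identified as very-WSTS in~\cite{BFG20}.

\begin{itemize}
\item We prove a \emph{capping theorem} (Theorem~\ref{thm:cap}). If a parity game on a very-WSTS can be won, then it can be won with counters below an explicit bound. This bound depends on the transitions only through a modulus of continuity.

\item We deduce that LTL model checking, parity games and LTL games are decidable for all Presburger-definable very-WSTS, with no further hypothesis (Theorem~\ref{thm:dec}). Such systems may, for instance, sort, average, copy or scale their counters.

\item We show that model checking is EXPSPACE-complete, and games are 2EXPTIME-complete, for Petri nets extended with finitely many such operations and with all polynomial updates that satisfy the very-WSTS axiom (Theorem~\ref{thm:cx}). This answers both questions above.

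\item We show that, for polynomial updates with natural coefficients, the very-WSTS axiom is exactly the frontier of decidability (Theorem~\ref{thm:dich}). For a matrix, it says that the permanent is non-zero.

\item We show that covers are computable as soon as transitions are computable on $\omega$-markings (Corollary~\ref{cor:cover}), and that this assumption does not suffice for LTL (Proposition~\ref{prop:neg}).
\end{itemize}

\subsection{Differences with earlier techniques}

Rackoff's method relies on a large counter staying large for a long time, and the theory of energy games relies on additive effects. For very-WSTS, neither property holds counter by counter. Instead we declare a \emph{set} of counters infinite and follow the total of the others. In the limit, a transition either changes this total by a constant or offers an unlimited gain. Our main technical result, Proposition~\ref{prop:run}, shows that these constants suffice to control actual runs. Testing a monotone map on vectors that are infinite on a subset is reminiscent of nonlinear Perron-Frobenius theory~\cite{GG04}.

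The remaining ingredients are known. We use Rackoff's induction, self-covering strategy trees~\cite{BJK10,CRR14}, the encoding of priorities by refillable counters~\cite{Jan15,CJLS17}, and the hypercube property of~\cite{JLS15}. A dichotomy for \emph{reachability} in affine extensions of Petri nets, with a different frontier, is due to Blondin and Raskin~\cite{BR21}.

\section{Preliminaries}

Let $\Nw=\N\cup\{\omega\}$ and $[d]=\{1,\dots,d\}$, where $d\ge1$. Vectors are ordered componentwise, and $x<x'$ means $x\le x'$ and $x\ne x'$. We write $e_i$ for the $i^\text{th}$ unit vector. For $x\in\Nw^d$, let
\[
\Omega(x)=\{i: x(i)=\omega\},\qquad \lv(x)=|\Omega(x)|,\qquad |x|=\sum_{i\notin\Omega(x)}x(i).
\]
We call $\lv(x)$ the \emph{level} of $x$. The vector $x\wedge n$ has entries $\min(x(i),n)$. The vector $x\up{S}$ is obtained from $x$ by setting the entries in $S$ to $\omega$.

\subsection{Counter systems}

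An \emph{operation} is a monotone partial function $f\colon\Nw^d\to\Nw^d$, with non-empty upward-closed domain, that is \emph{continuous}: if $x\in\dom f$, then $x\wedge n\in\dom f$ for large $n$, and $f(x)=\sup_n f(x\wedge n)$. An operation is determined by its restriction to $\N^d$, and it commutes with suprema of non-decreasing sequences.

A \emph{counter system} consists of a finite set $Q$ of control states and a finite set $\Delta$ of transitions $(q,a,f,q')$, where $a$ is a letter and $f$ is an operation. Its \emph{configurations} are the elements of $Q\times\N^d$. A transition $(q,a,f,q')$ induces the steps
\[
(q,y)\xrightarrow{a}(q',y')\qquad\text{for all } y\in\N^d\cap\dom f \text{ and } y'\in\N^d\text{ with } y'\le f(y).
\]
Thus tokens may be discarded. By monotonicity, this affects neither the finite and infinite traces nor the cover. We may assume that every control state has an outgoing transition, by adding a rejecting sink.

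A \emph{Petri operation} is a map $x\mapsto x-u+v$ defined for $x\ge u$, where $u\in\N^d$ and $v\in\Nw^d$. An \emph{instance} of an operation of dimension $k$ applies it to $k$ distinct counters and leaves the others unchanged. For a set $\F$ of operations, $\PN[\F]$ is the class of counter systems whose transitions carry compositions of Petri operations and of instances of members of $\F$. Numbers are written in binary.

An operation is \emph{polynomial} if it is total and its components are polynomials with coefficients in $\N$. These are given as sums of monomials, and evaluated with $0\cdot\omega=0$. An operation is \emph{Presburger} if the relation $y'\le f(y)$ on $\N^d$ is definable in Presburger arithmetic.

\subsection{Very-well-structured transition systems}

\begin{defi}
An operation $f$ is \emph{strict} if, for all $x\in\dom f$ and $x'\in\Nw^d$,
\[
x<x'\ \text{ and }\ \lv(f(x))=\lv(x)\quad\text{imply}\quad f(x)<f(x').
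\]
\end{defi}

This is the leveled-strong-strict monotonicity of~\cite{BFG20}, for a single transition. Indeed, the ideals of $Q\times\N^d$ are represented by $Q\times\Nw^d$. In a strongly monotone WSTS with deterministic completion, each letter acts on these ideals, at each control state where it can be enabled, as an operation. Hence every very-WSTS on $Q\times\N^d$ has the same traces and covers as a counter system with strict operations. Conversely, by Lemma~\ref{lem:level} below, such a counter system is a very-WSTS once its transitions are given distinct letters. From now on, \emph{very-WSTS} means a counter system with strict operations.

Petri operations are strict, and so are instances of strict operations. Further examples are
\[
(x,y)\mapsto(\max(x,y),\min(x,y)),\qquad
(x,y)\mapsto\bigl(\lceil\tfrac{x+y}{2}\rceil,\lfloor\tfrac{x+y}{2}\rfloor\bigr),\qquad
x\mapsto\lfloor\tfrac{3x}{2}\rfloor .
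\]
Resets and transfers are not strict.

\subsection{Verification problems}

\emph{LTL model checking} asks whether all infinite traces from a given configuration satisfy a given LTL formula.

In a \emph{game}, each control state belongs to Eve or to Adam. From $(q,y)$, the owner of $q$ picks a transition $(q,a,f,q')$. If $y\notin\dom f$, then Eve loses. Otherwise she picks $y'\in\N^d$ with $y'\le f(y)$, and the play continues from $(q',y')$. This is the usual semantics of energy games. In a \emph{parity game}, each control state $q$ has a priority $\pi(q)\in\{0,\dots,p\}$, where $p\ge1$. Eve wins an infinite play if the largest priority seen infinitely often is even. In an \emph{LTL game}, she wins an infinite play if its trace satisfies a given formula.

We say that $(q,x)\in Q\times\Nw^d$ is \emph{winning} if Eve wins from some configuration $(q,y)$ with $y\le x$. For $x\in\N^d$, this means that she wins from $(q,x)$.

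\section{An investigation of strict operations}

\subsection{Levels and gains}

The first part of the next lemma is in~\cite{BFG20}. We include its short proof.

\begin{lem}\label{lem:level}
If $f$ is strict, then $\lv(f(x))\ge\lv(x)$ for all $x\in\dom f$. Strict operations are closed under composition.
\end{lem}

\begin{proof}
We use induction on $\ell=\lv(x)$, the case $\ell=0$ being trivial. Let $x_n$ be $x$ with one fixed $\omega$-entry replaced by $n$. For large $n$, we have $x_n\in\dom f$ and $\lv(f(x_n))\ge\ell-1$. If one of these levels is at least $\ell$, we conclude by monotonicity. Otherwise the vectors $f(x_n)$ increase strictly and have level $\ell-1$, so their supremum has level at least $\ell$.

It follows that strict operations fix $(\omega,\dots,\omega)$, so their compositions have non-empty domains. If a composition preserves the level of $x$, then so does each of its factors in turn, and strictness applies to each.
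\end{proof}

The \emph{gain} of a strict operation $f$ at $z\in\dom f$ is
\[
\gamma_f(z)=\begin{cases}|f(z)|-|z| & \text{if } \lv(f(z))=\lv(z),\\ \omega&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{lem:gain}
If $z\in\dom f$, $z\le z'$ and $\Omega(z)=\Omega(z')$, then $\gamma_f(z)\le\gamma_f(z')$.
\end{lem}

\begin{proof}
We may assume that $z'=z+e_i$ with $i\notin\Omega(z)$, and that $\gamma_f(z')\neq\omega$. Then
$\lv(z)\le\lv(f(z))\le\lv(f(z'))=\lv(z)$.
Hence $\Omega(f(z))=\Omega(f(z'))$, and $f(z)<f(z')$ by strictness. Therefore $|f(z')|\ge|f(z)|+1$.
\end{proof}

\subsection{Tight sets and threads}

Let $f$ be strict, let $x\in\dom f$ and let $S\subseteq\Omega(x)$. We think of the counters in $\Omega(x)$ as large, and of those in $S$ as much larger still. Define
\[
Z(x,S)=\{z\in\dom f: z\le x,\ \Omega(z)=S\},\qquad
g_f(x,S)=\sup_{z\in Z(x,S)}\gamma_f(z)\ \in\Z\cup\{\omega\}.
\]
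The set $Z(x,S)$ is non-empty and closed under componentwise maximum. We say that $S$ is \emph{tight} for $(f,x)$ if $g_f(x,S)\ne\omega$. In that case, the sets $\Omega(f(z))$ for $z\in Z(x,S)$ all have size $|S|$. Any two of them are contained in a third, so they all coincide. This common set is the \emph{image} of $S$. It is contained in $\Omega(f(x))$.

\begin{defi}
A \emph{path} is a finite or infinite sequence $x_0,f_0,x_1,f_1,\dots$ where each $f_t$ is strict and $x_{t+1}=f_t(x_t)$. A \emph{thread} of the path is a sequence $S_s,\dots,S_t$ of sets $S_u\subseteq\Omega(x_u)$ such that, for $s\le u<t$, the set $S_u$ is tight for $(f_u,x_u)$ and has image $S_{u+1}$. Its \emph{loss} is
\[
-\sum_{s\le u<t}g_{f_u}(x_u,S_u).
\]
The \emph{deficit} of the path is the supremum of the losses of its threads.
\end{defi}

The deficit is non-negative, since $s=t$ is allowed. Every actual run limits the losses of threads:

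\begin{lem}\label{lem:thread}
Let $x_0,f_0,x_1,\dots$ be a path. Let $y_0,y_1,\ldots\in\N^d$ satisfy $y_0\le x_0$, $y_u\in\dom f_u$ and $y_{u+1}\le f_u(y_u)$ for all $u$. Then every thread that starts at time $s$ has loss at most $|y_s|$.
\end{lem}

\begin{proof}
We have $y_u\le x_u$ by monotonicity. Given a thread $S_s,\dots,S_t$, let $z_u=y_u\up{S_u}$. For $s\le u<t$, we have $z_u\in Z(x_u,S_u)$. So $\Omega(f_u(z_u))=S_{u+1}$, and moreover $f_u(z_u)\ge y_{u+1}$. Therefore
\[
g_{f_u}(x_u,S_u)\ge\gamma_{f_u}(z_u)\ge|z_{u+1}|-|z_u|.
\]
Summing over $u$ bounds the loss by $|z_s|\le|y_s|$.
\end{proof}

For example, let $f$ sort two counters in decreasing order and then add $(a,b)\in\Z^2$. At $x=(\omega,\omega)$, every set is tight. The empty set is its own image, with gain $a+b$. Both singletons have image $\{1\}$, with gain $b$, so threads can merge. By Lemma~\ref{lem:thread}, $f$ can be iterated forever from some configuration only if $b\ge0$ and $a+b\ge0$. Proposition~\ref{prop:run} will give the converse, even when $a<0$.

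\subsection{Moduli}

To obtain bounds, we must know how fast an operation and its gains approach their limits.

\begin{defi}
A \emph{modulus} for a strict operation $f$ is a non-decreasing function $\mu\colon\N\to\N$, with $\mu(n)>n$, such that for all $x\in\dom f$, $S\subseteq\Omega(x)$ and $n\in\N$:
\begin{enumerate}
\item[(M1)] $x\wedge\mu(n)\in\dom f$ and $f(x\wedge\mu(n))\ge f(x)\wedge n$;
\item[(M2)] $\gamma_f\bigl((x\wedge\mu(n))\up{S}\bigr)\ge\min(g_f(x,S),n)$;
\item[(M3)] if $S$ is tight for $(f,x)$, then $-\mu(|x|)\le g_f(x,S)\le\mu(|x|)$.
\end{enumerate}
\end{defi}

Every non-decreasing function above a modulus is a modulus. A modulus for $f$ is also one for each instance of $f$, since an instance has the gains of $f$.

The gain of a Petri operation $x\mapsto x-u+v$ at $z$ depends only on $\Omega(z)$. Hence $n\mapsto n+|u|+|v|+1$ is a modulus for it.

\begin{prop}\label{prop:pres}
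Every strict Presburger operation has a modulus $n\mapsto K(n+2)$, where $K$ is computable from a defining formula.
\end{prop}

\begin{proof}
Fix $n$. For each $v\in\{0,\dots,n\}^d$, the set $\{y\in\N^d\cap\dom f:f(y)\ge v\}$ is upward-closed. By Dickson's lemma, it has finitely many minimal elements. By continuity, (M1) holds as soon as $\mu(n)$ exceeds all their entries.

Next, fix $S$, and consider the vectors $z\in\dom f$ with $\Omega(z)=S$. On them, $\gamma_f$ is monotone by Lemma~\ref{lem:gain}, hence bounded below by Dickson's lemma. So the conditions $\gamma_f(z)\ge k$, for integers $k\le n$, define finitely many upward-closed sets of such vectors. Property (M2) holds as soon as $\mu(n)$ exceeds the finite entries of their minimal elements. Finally, (M3) puts finitely many constraints on $\mu(n)$.

Thus $f$ has a least modulus. Encode an element of $\Nw$ by a flag and a number. Then the extension of $f$ to $\Nw^d$, the functions $\gamma_f$ and $g_f$, and hence the least modulus, are Presburger-definable. A definable function from $\N$ to $\N$ is linearly bounded. A suitable $K$ is found by testing $K=1,2,\dots$ with a decision procedure for Presburger arithmetic.
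\end{proof}

For polynomial operations, strictness amounts to a condition in the style of Hall's marriage theorem.

\begin{prop}\label{prop:hall}
A polynomial operation $P=(P_1,\dots,P_k)$ is strict if and only if:
\begin{enumerate}
\item[(H)] for every $S\subseteq[k]$, at least $|S|$ of the $P_j$ contain a non-constant monomial all of whose variables are in $S$.
\end{enumerate}
In particular, a linear map $x\mapsto Ax$ with $A\in\N^{k\times k}$ is strict if and only if the permanent of $A$ is non-zero.
\end{prop}

\begin{proof}
The number of components counted in (H) is $\lv(P(0\up{S}))$. So strictness implies (H) by Lemma~\ref{lem:level}.

Suppose that $P$ is not strict. By monotonicity, there are $x$ and $i\notin\Omega(x)$ with $\lv(P(x))=\lv(x)$ and $P(x+e_i)=P(x)$. Let $j\notin\Omega(P(x))$. Every monomial of $P_j$ that contains variable $i$ must contain another variable that vanishes at $x$, since otherwise $P_j(x+e_i)>P_j(x)$. Therefore $P(x\up{\{i\}})=P(x)$. For $S=\Omega(x)\cup\{i\}$, this gives $\lv(P(0\up{S}))\le\lv(x)<|S|$, so (H) fails.

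The last statement follows from Hall's theorem.
\end{proof}

\begin{prop}\label{prop:poly}
Let $P$ be a strict polynomial operation of degree at most $c\ge1$, whose coefficients sum to $K$. Then $n\mapsto K(n+2)^c$ is a modulus for $P$.
\end{prop}

\begin{proof}
Every polynomial $h$ with coefficients in $\N$ satisfies
\begin{equation}\label{eq:trunc}
h(z\wedge m)\ge\min(h(z),m)\qquad\text{for } m\ge2.
\end{equation}
Indeed, this holds for monomials and is preserved by sums of non-negative functions. Property (M1) follows.

Fix $x$ and $S\subseteq\Omega(x)$. The set $T=\Omega(P((x\wedge m)\up{S}))$ is the same for all $m\ge1$. If $|T|>|S|$, then the gain in (M2) is $\omega$ and $S$ is not tight, so we are done.

Otherwise, $\Omega(P(z))=T$ for all $z\in Z(x,S)$, by Lemma~\ref{lem:level}. Let $V=\{i\notin S:x(i)>0\}$. For $j\notin T$, a monomial of $P_j$ with a variable in $S$ also has a variable outside $V\cup S$, so it vanishes on $Z(x,S)$. Hence $\gamma_P(z)=R(z)-\sum_{i\in V}z(i)$ on $Z(x,S)$, where $R$ collects the terms of the $P_j$, $j\notin T$, whose variables are all in $V$.

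Lemma~\ref{lem:gain} gives $R(e_i)>R(0)$ for $i\in V$. So $R$ contains a pure power $z(i)^{k_i}$ with $k_i\ge1$, and
\[
\gamma_P(z)=R'(z)+\sum_{i\in V}\bigl(z(i)^{k_i}-z(i)\bigr)
\]
for a polynomial $R'$ with coefficients in $\N$. Each summand is non-negative and satisfies~\eqref{eq:trunc}, which proves (M2). If $S$ is tight, then no summand depends on a variable in $\Omega(x)$. In that case $0\le g_P(x,S)\le K(|x|+2)^c$, which proves (M3).
\end{proof}

\subsection{Accelerations}

In~\cite{BFG20}, computability of accelerations is a separate hypothesis. On counters, the limit of a loop can be found by finitely many evaluations.

\begin{prop}\label{prop:acc}
Let $f$ be strict and let $f(x)\ge x$. Then $\sup_n f^n(x)$ is the least fixed point of $f$ of the form $x\up{S}$.
\end{prop}

\begin{proof}
By continuity, $z=\sup_nf^n(x)$ is the least fixed point above $x$. Let $u=x\up{\Omega(z)}$, so that $x\le u\le z$. Then $x\le f(u)\le z$, and $\Omega(f(u))=\Omega(z)$ by Lemma~\ref{lem:level}. Hence $f(u)\ge u$, and all iterates of $u$ lie in the finite interval between $u$ and $z$. The level is constant on that interval. If $f(u)>u$, then strictness would make the iterates increase forever. So $f(u)=u$, and $u=z$.
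\end{proof}

\begin{cor}\label{cor:cover}
Given a very-WSTS whose operations are computable on $\Nw^d$, the cover of any configuration can be computed as a finite union of ideals.
\end{cor}

\begin{proof}
We follow the construction of~\cite{KM69,BFG20}, unfolding the system on $Q\times\Nw^d$. A node whose label repeats that of an ancestor is a leaf. Otherwise, suppose that a node $(q,x')$ has an ancestor $(q,x)$ with $x<x'$ and $\lv(x)=\lv(x')$. Before expanding the node, we replace $x'$ by $\sup_nf^n(x)$, where $f$ is the composition of the operations between the two nodes. This limit is computable by Proposition~\ref{prop:acc}.

Inductively, each such acceleration raises the level. Indeed, none occurred between the two nodes, so $x'=f(x)$, and strictness prevents the iterates from stabilizing at the same level. On an infinite branch, the level would eventually be constant, and Dickson's lemma would then give a leaf or an acceleration. So the tree is finite. Its labels denote subsets of the cover by continuity. Their union contains the initial configuration and is closed under steps.
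\end{proof}

\section{The capping theorem}

In this section, all operations are strict and have a common modulus $\mu$. Given $\ell\in\{0,\dots,d\}$ and $b\ge1$, we call a vector \emph{$(\ell,b)$-low} if it has level $\ell$ and all its finite entries are smaller than $b$.

\subsection{From deficits to runs}

We prove a quantitative converse to Lemma~\ref{lem:thread}: a path of bounded deficit can be followed with bounded counters. Given $b\ge1$ and $D\in\N$, define
\begin{equation}\label{eq:theta}
E=D+db,\qquad \Theta_1=E+\mu(E),\qquad \Theta_{j+1}=E+d\cdot\mu(\Theta_j).
\end{equation}
The sequence $(\Theta_j)$ is increasing.

\begin{prop}\label{prop:run}
Let $x_0,f_0,x_1,\dots$ be a path of $(\ell,b)$-low vectors with deficit at most $D$, and let $B=\Theta_d$. Then the vectors
\[
y_0=x_0\wedge B,\qquad y_{t+1}=f_t(y_t)\wedge B
\]
are all defined, and $x_t\wedge\mu(E)\le y_t\le x_t$ for all $t$.
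\end{prop}

\begin{proof}
For $S\subseteq\Omega(x_t)$, let $\delta_t(S)\in\{0,\dots,D\}$ be the largest loss of a thread that ends in $S$ at time $t$. Let $\sigma_t(S)=\sum_{i\notin S}y_t(i)$. We prove by induction on $t$ that $y_t$ is defined and that:
\begin{enumerate}
\item[(a)] $y_t(i)=x_t(i)$ for all $i\notin\Omega(x_t)$;
\item[(b)] $\sigma_t(S)\ge\Theta_{\ell-|S|}-\delta_t(S)$ for all $S\subsetneq\Omega(x_t)$.
\end{enumerate}
Both hold for $t=0$, since $B\ge b$ and $y_0(i)=B$ for $i\in\Omega(x_0)$.

Assume that they hold at time $t$. Since $|x_t|\le db$, they imply
\begin{equation}\label{eq:block}
\sum_{i\in\Omega(x_t)\setminus S}y_t(i)\ge\Theta_{\ell-|S|}-E\qquad\text{for all }S\subsetneq\Omega(x_t).
\end{equation}
Taking $|S|=\ell-1$ shows that $y_t(i)\ge\mu(E)$ for every $i\in\Omega(x_t)$. Together with (a), this gives
\begin{equation}\label{eq:floor}
x_t\wedge\mu(E)\le y_t\le x_t,
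\end{equation}
which is the required conclusion.

Write $f=f_t$. By \eqref{eq:floor} and (M1), we have $y_t\in\dom f$ and $x_{t+1}\wedge b\le f(y_t)\le x_{t+1}$. The finite entries of $x_{t+1}$ are smaller than $b$, so (a) holds at time $t+1$.

To prove (b), let $T\subsetneq\Omega(x_{t+1})$ and $j=\ell-|T|$. We may assume that
\begin{equation}\label{eq:small}
\sigma_{t+1}(T)<\Theta_j .
\end{equation}
Then no entry outside $T$ has been capped: $f(y_t)(i)=y_{t+1}(i)<\Theta_j$ for all $i\notin T$.

Let $S$ consist of $|T|$ elements of $\Omega(x_t)$ at which $y_t$ is largest, and let $z=y_t\up{S}$. For $i\in S$, apply \eqref{eq:block} to $S\setminus\{i\}$. The sum has $j+1\le d$ terms, of which $y_t(i)$ is the largest, and it is at least $d\cdot\mu(\Theta_j)$. Hence $y_t(i)\ge\mu(\Theta_j)$. Thus $y_t\ge z\wedge\mu(\Theta_j)$, and (M1) yields
\[
f(z)\wedge\Theta_j\le f(y_t)\le f(z).
\]
Consequently $f(z)(i)=y_{t+1}(i)$ for all $i\notin T$. In particular $\Omega(f(z))\subseteq T$, and equality holds by Lemma~\ref{lem:level}, because $\lv(z)=|T|$. Therefore
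\begin{equation}\label{eq:step}
\sigma_{t+1}(T)=\sigma_t(S)+\gamma_f(z)\ge\Theta_j-\delta_t(S)+\gamma_f(z).
\end{equation}

By \eqref{eq:small} and \eqref{eq:step}, we have $\gamma_f(z)<D$. On the other hand, \eqref{eq:floor}, Lemma~\ref{lem:gain} and (M2) give
\[
\gamma_f(z)\ge\min(g_f(x_t,S),D).
\]
Since $z\in Z(x_t,S)$, it follows that $\gamma_f(z)=g_f(x_t,S)$. So $S$ is tight, with image $T$. Every thread that ends in $S$ at time $t$ can thus be extended by $T$, whence
$\delta_{t+1}(T)\ge\delta_t(S)-\gamma_f(z)$.
Substituting in \eqref{eq:step} proves (b).
\end{proof}

\subsection{Finite strategies and bounding games}

It remains to show that Eve can keep the deficit small. We recall two tools. The first is the self-covering tree argument of~\cite{BJK10,CRR14}.

\begin{lem}\label{lem:finite}
Suppose that Eve wins a parity game from a configuration $(q,y)$. Then there is a finite graph, with nodes labeled by configurations and a root labeled by $(q,y)$, such that:
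\begin{enumerate}
\item every edge is labeled by a transition and is a step of that transition;
\item every node of Eve has one outgoing edge, and every node of Adam has one for each transition leaving its control state;
\item the largest priority on every closed walk is even.
\end{enumerate}
\end{lem}

\begin{proof}
Unfold a winning strategy into a finitely branching tree. By Dickson's lemma, every branch has a non-trivial segment from some $(q',y')$ to some $(q',y'')$ with $y'\le y''$, on which the largest priority is even. Cut each branch at the first node that ends such a segment. The resulting tree is finite by K\"onig's lemma. Redirect the edge entering each leaf to the start of its segment, and delete the leaf. The redirected edge is still a step, since tokens may be discarded. The nodes of a closed walk are exactly those of the segments whose redirected edges it uses, which proves (3).
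\end{proof}

A \emph{bounding game} is played by Eve and Adam on a finite graph without dead ends, whose edges have weights in $\Z^r$. Eve wins a play if its partial sums of weights form a bounded set. The second tool is the hypercube property of Jurdzi\'nski, Lazi\'c and Schmitz.

\begin{thm}[\cite{JLS15}]\label{thm:cube}
There is an absolute constant $c_0$ with the following property. Consider a bounding game with at most $m$ edges and weights in $[-W,W]^r$, where $W\ge1$. If Eve wins from a vertex, then she has a strategy from this vertex that keeps all partial sums in $[-H,H]^r$, where $H=(2mW)^{c_0r^3}$.
\end{thm}

\subsection{Bounding the counters}

\begin{thm}\label{thm:cap}
Consider a parity game on a very-WSTS of dimension $d$, with transitions $\Delta$, priorities at most $p$, and common modulus $\mu$. There is a number $B$, computable from $d$, $|\Delta|$, $p$ and $\mu$, such that for every winning $(q,x)\in Q\times\Nw^d$, Eve wins from $(q,x\wedge B)$ while keeping all counters at most $B$.

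If $\mu(n)=K(n+2)^c$ with $K,c\ge1$, then
\[
B\le(2K|\Delta|)^{(2cp)^{O(d^2)}}.
\]
\end{thm}

\begin{proof}
By downward induction on $\ell$, we construct a number $B_\ell$ that has the required property for all $x$ of level at least $\ell$. Any $B_{d+1}\ge1$ will do, and we take $B=B_0$ at the end. Since tokens may be discarded, the property is preserved when $B_\ell$ is increased. So it suffices to find $B_\ell\ge B_{\ell+1}$ that works for level exactly $\ell$.

Let $b=B_{\ell+1}$, and write \emph{low} for $(\ell,b)$-low. We first observe:
\begin{enumerate}
\item[($*$)] if $(q,x)$ is winning, $\lv(x)\ge\ell$ and $x$ is not low, then Eve wins from $(q,x\wedge b)$ with counters at most $b$.
\end{enumerate}
Indeed, replace every entry of $x$ that is at least $b$ by $\omega$. The result is winning, has level greater than $\ell$, and has the same truncation $x\wedge b$. So the induction hypothesis applies.

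It remains to treat a winning pair $(q_0,x_0)$ with $x_0$ low.

\medskip\noindent\emph{An auxiliary bounding game.}
The game has $r=2^d+p$ dimensions, which we call \emph{registers}. Registers $1,\dots,2^\ell$ follow threads, and one further register is reserved for each odd priority. The others are unused.

The main vertices are the triples $(q,x,\rho)$, where $x$ is low and $\rho$ is a bijection from the subsets of $\Omega(x)$ to $[2^\ell]$. Such a vertex belongs to the owner of $q$. There are also two sinks: $\top$, with a loop of weight $0$, and $\bot$, with a loop of weight $-e_1$.

Each transition $(q,a,f,q')$ yields an edge from $(q,x,\rho)$. If $x\notin\dom f$, or if $(q',f(x))$ is not winning, this edge has weight $0$ and leads to $\bot$. Otherwise, if $f(x)$ is not low, it has weight $0$ and leads to $\top$.

In the remaining case, call a set $S\subseteq\Omega(x)$ \emph{kept} if it is tight for $(f,x)$ and has the smallest value of $\rho$ among the tight sets with the same image. Put $\rho'(T)=\rho(S)$ whenever $S$ is kept and has image $T$. Extend $\rho'$ in some fixed way to a bijection from the subsets of $\Omega(f(x))$ to $[2^\ell]$. The weight of the edge, and a set of \emph{free} registers, are defined as follows:
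\begin{itemize}
\item register $\rho(S)$ has weight $g_f(x,S)$ if $S$ is kept, and is free otherwise;
\item the register of an odd priority $k$ has weight $-1$ if $\pi(q)=k$, and is free if $\pi(q)>k$;
\item all other weights are $0$.
\end{itemize}
The edge leads to a fresh vertex of Eve that has a loop of weight $e_i$ for each free register $i$. From there, an edge of weight $0$ leads to a second fresh vertex of Eve, which has a loop of weight $-e_i$ for every register $i$. A last edge of weight $0$ leads to $(q',f(x),\rho')$. We call the passage from one main vertex to the next a \emph{round}.

By (M3), the weights are bounded in absolute value by $W=\mu(db)$. The number of edges is at most
\[
m=(2r+5)\,|\Delta|\,(b+1)^d\,(2^d)!\,.
\]
Only these two bounds enter the definition of $B_\ell$, so the game itself need not be computed.

\medskip\noindent\emph{Eve wins the bounding game.}
Fix any initial bijection $\rho_0$. Let $\mathcal S$ be a graph given by Lemma~\ref{lem:finite} for some winning configuration $(q_0,y_0)$ with $y_0\le x_0$. From $(q_0,x_0,\rho_0)$, Eve chooses her transitions by following $\mathcal S$. The configuration $(q_t,y_t)$ reached in $\mathcal S$ satisfies $y_t\le x_t$, so the play never enters $\bot$. In each round, she uses the loops to raise every negative free register to $0$, and to lower every positive register to $0$.

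The registers are then bounded above. At the end of a round, a negative register holds the sum of its weights over the rounds since it last ended a round at $0$, or since the start. It was not free in any of these rounds. For a thread register, the sets assigned to it during these rounds form a thread. By Lemma~\ref{lem:thread}, its value is at least $-\max|y|$, where $y$ ranges over the vectors occurring in $\mathcal S$. For the register of an odd priority $k$, no larger priority occurred in these rounds. By Lemma~\ref{lem:finite}(3), no node of $\mathcal S$ of priority $k$ was visited twice, so the value is at least $-|\mathcal S|$. Hence all registers stay bounded.

\medskip\noindent\emph{A strategy with small deficit.}
By Theorem~\ref{thm:cube}, Eve has a strategy $\tau$ that keeps all registers in $[-H,H]$, where $H=(2mW)^{c_0r^3}$. A play consistent with $\tau$ cannot enter $\bot$, nor stay forever in one of the fresh vertices. So it either enters $\top$ or has infinitely many rounds. In the latter case it satisfies the parity condition. Otherwise, the register of some odd priority would be decremented infinitely often and be free only finitely often.

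The rounds of such a play define a path $x_0,f_0,x_1,\dots$ of low vectors. Let $S_s,\dots,S_t$ be a thread of this path. Its register $\rho_u(S_u)$ stays the same when $S_u$ is kept, and strictly decreases otherwise. So fewer than $2^d$ of its steps are not kept, and each of these loses at most $W$. The other steps form at most $2^d$ blocks of consecutive rounds. Within a block, the register is fixed and never free, so it decreases by at least the loss of the block. This loss is therefore at most $2H$. Hence the path has deficit at most
\[
D=2^d(2H+W).
\]

\medskip\noindent\emph{Back to the counter system.}
Let $B_\ell=\Theta_d$, as defined in \eqref{eq:theta} from $b$ and $D$. From $(q_0,x_0\wedge B_\ell)$, Eve chooses her transitions according to $\tau$. As long as the simulated play stays outside $\top$, she updates the counters by $y_{t+1}=f_t(y_t)\wedge B_\ell$. By Proposition~\ref{prop:run}, these moves are legal and $y_t\ge x_t\wedge\mu(b)$.

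If the simulated play never enters $\top$, she wins by the parity condition. Suppose that it enters $\top$ by a transition $(q_t,a,f,q')$. By (M1), we have $y_t\in\dom f$ and $f(y_t)\ge f(x_t)\wedge b$. She moves to $(q',f(x_t)\wedge b)$. Since $\lv(f(x_t))\ge\ell$ by Lemma~\ref{lem:level}, she wins from there by ($*$). In both cases, the counters never exceed $B_\ell$.

\medskip\noindent\emph{The size of $B$.}
Let $\mu(n)=K(n+2)^c$, and start from $B_{d+1}=2K|\Delta|$. At every level we then have $b\ge2K|\Delta|$. Hence $m\le b^{O(r^2)}$, $W\le b^{O(cd)}$ and $E\le b^{O(cr^5)}$. Moreover $\Theta_1\le E^{O(c)}$ and $\Theta_{j+1}\le\Theta_j^{O(c)}$. As $r=2^d+p$, we obtain
\[
B_\ell\le B_{\ell+1}^{\,(2cp)^{O(d)}}.
\]
Iterating $d+1$ times gives the stated bound.
\end{proof}

\section{Model checking liveness properties and solving games}

\subsection{Decidability}

\begin{thm}\label{thm:dec}
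LTL model checking, parity games and LTL games are decidable for very-WSTS whose operations are given by Presburger formulas. More generally, they are decidable when the operations are computable and are given with a computable modulus. The set of all configurations from which Eve wins is computable, as the upward closure of a finite set.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:pres}, it suffices to treat the general case. By Theorem~\ref{thm:cap}, Eve wins a parity game from $(q,y)$ if and only if she wins from $(q,y\wedge B)$ in the finite game where counters are restricted to $\{0,\dots,B\}$. Solving this finite game gives the winning set.

An LTL game reduces to a parity game by a product with a deterministic parity automaton for the formula. For model checking, we take the product with a B\"uchi automaton for the negated formula, and give all control states to Eve. The formula is violated if and only if she wins. Neither product changes the operations.
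\end{proof}

Some hypothesis on the gains is unavoidable, even for a single operation.

\begin{prop}\label{prop:neg}
There is a strict operation $f$, computable on $\Nw^2$, such that LTL model checking is undecidable for $\PN[\{f\}]$.
\end{prop}

\begin{proof}
Let $\beta(y,z)$ be the number of Turing machines of index less than $\min(y,z)$ that halt on the empty input within $y$ steps. Let $f(y,z)=(y+\beta(y,z),z)$. Its continuous extension satisfies $f(y,\omega)=(y+\beta(y,y),\omega)$ for finite $y$, and $f(\omega,z)=(\omega,z)$. So $f$ is computable on $\Nw^2$, and it is strict.

Given $n,k\in\N$, consider a system that starts from $(0,n)$ and increments $y$ at will. It then enters a loop, labeled by a new letter, that applies $f$ and subtracts $k$ from $y$. This letter can occur infinitely often if and only if $\beta(y,n)\ge k$ for some $y$. A model checker would thus compute how many of the first $n$ machines halt, and this would decide the halting problem.
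\end{proof}

\subsection{Complexity}

\begin{thm}\label{thm:cx}
Let $\F$ consist of finitely many strict Presburger operations and of any set of strict polynomial operations. For $\PN[\F]$, LTL model checking is EXPSPACE-complete, and parity games and LTL games are 2EXPTIME-complete.
\end{thm}

\begin{proof}
The lower bounds already hold for $\F=\emptyset$, by~\cite{Lip76} for model checking and by~\cite{CS14} for games.

Let $n$ be the size of the input. We form the products used in Theorem~\ref{thm:dec}. The B\"uchi automaton has $2^{O(n)}$ states~\cite{VW86}. The deterministic parity automaton has $2^{2^{O(n)}}$ states and $2^{O(n)}$ priorities~\cite{Pit07}. We then split each composition into its factors, using intermediate states of priority $0$. By continuity, this does not change the winner.

By Propositions~\ref{prop:pres} and~\ref{prop:poly}, the resulting operations have a common modulus $k\mapsto K(k+2)^c$ with $K,c\le2^{n^{O(1)}}$. In all three problems, Theorem~\ref{thm:cap} thus gives $\log B\le2^{n^{O(1)}}$. The relation $y'\le f(y)$ can be tested in time polynomial in $n$ and in the bit length of $y$ and $y'$. For polynomials, we truncate intermediate results at the largest entry of $y'$. For the finitely many Presburger operations, we use fixed quantifier-free formulas.

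Model checking is therefore a search for an accepting lasso in a graph whose vertices have exponentially many bits. It is in EXPSPACE by Savitch's theorem. The games are finite parity games with $N\le2^{2^{n^{O(1)}}}$ vertices and $p\le2^{O(n)}$. They can be solved in time $N^{O(p)}$~\cite{Zie98}, which is doubly exponential.
\end{proof}

\begin{cor}
LTL model checking is EXPSPACE-complete for $\omega$-Petri nets and for post-self-modifying nets.
\end{cor}

\begin{proof}
Both classes contain Petri nets. An $\omega$-Petri net has the same traces as a system of $\PN[\emptyset]$: input arcs labeled $\omega$ consume nothing, and output arcs labeled $\omega$ give $\omega$-entries of $v$.

A transition of a post-self-modifying net maps $x\ge u$ to $x-u+v+Cx$, for some matrix $C$ over $\N$. It can be performed by subtracting $u$, applying $I+C$, and adding $v+Cu$. The matrix $I+C$ has non-zero permanent, so it is strict by Proposition~\ref{prop:hall}.
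\end{proof}

\section{A characterization of decidable polynomial extensions}

We finally show that no polynomial operation can be added to those covered by Theorem~\ref{thm:cx}.

\begin{thm}\label{thm:dich}
For every set $\F$ of polynomial operations, exactly one of the following holds.
\begin{enumerate}
\item Every member of $\F$ satisfies (H). Then $\PN[\F]$ is a class of very-WSTS, covers are computable, LTL model checking is EXPSPACE-complete, and parity games and LTL games are 2EXPTIME-complete.
\item Some member of $\F$ violates (H). Then $\PN[\F]$ is not a class of very-WSTS, covers are not computable, and LTL model checking, parity games and LTL games are undecidable.
\end{enumerate}
\end{thm}

\begin{proof}
The first case follows from Proposition~\ref{prop:hall}, Corollary~\ref{cor:cover} and Theorem~\ref{thm:cx}.

Suppose that $P\in\F$, of dimension $k$, violates (H) at $S$. Then $P$ is not strict. Let $T=\Omega(P(0\up{S}))$, so that $|T|<|S|$. For $j\notin T$, we have $P_j(z)=P_j(0)$ whenever $z$ vanishes outside $S$.

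\medskip\noindent\emph{Simulating resets.}
We use $k-1$ auxiliary counters. Of these, $k-|S|$ are \emph{clean} and hold $0$, while $|S|-1$ are \emph{dirty} and hold irrelevant values. To reset a counter, we apply $P$ with this counter and the dirty ones in the positions of $S$, and the clean ones elsewhere. We then subtract $P_j(0)$ at each position $j\notin T$. These positions now hold $0$, and there are at least $k-|S|+1$ of them. One of them takes over the role of the counter being reset, $k-|S|$ others become clean, and the remaining $|S|-1$ positions become dirty. The assignment of roles to counters is stored in the control state.

Thus $\PN[\F]$ simulates Petri nets with resets. The cover of the simulated net is obtained by ignoring, at each control state, the counters in auxiliary roles. Since boundedness is undecidable for reset nets~\cite{DFS98}, covers are not computable.

\medskip\noindent\emph{Undecidability of liveness.}
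We use the budget construction familiar from lossy counter machines~\cite{May03}. Let $M$ be a deterministic two-counter machine, started with empty counters. Our system first increments a budget counter at will. It then simulates $M$: an increment takes a token from the budget, a decrement returns one, and a successful zero test is replaced by a reset. When the simulation halts, the system may move tokens from the two counters back to the budget. It then resets both counters, emits a letter $h$, and restarts the simulation.

If $M$ halts, a large enough budget yields a trace with infinitely many $h$. Conversely, consider a run with infinitely many $h$. After the initial phase, the sum of the budget and the two counters never increases, so it is eventually constant. From then on, no token is discarded and only empty counters are reset. The next complete simulation is therefore a halting run of $M$.

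Hence it is undecidable whether all infinite traces contain finitely many $h$. Giving all control states to Eve yields the same conclusion for games.
\end{proof}

\section{Discussion and further work}

We have shown that, on counters, the axiom that makes Karp-Miller trees finite also yields Rackoff bounds, for infinite behaviours and against an adversary. For polynomial updates with natural coefficients, it separates the complexity of ordinary Petri nets from undecidability, with nothing in between.

Our results have two limits. First, the dichotomy does not cover all Presburger operations, for which strictness is sufficient but not necessary. For instance, rounding down to an even number is not strict, but it can be simulated by storing parities in the control state. We do not know the exact frontier for that class.

Second, our proofs use the product structure of $\N^d$. An abstract very-WSTS has ideals of rank below $\omega^2$~\cite{BFG20}, and the finite part of the rank is a natural substitute for $|x|$. It remains to be seen under which conditions threads and deficits make sense in that setting.

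\end{document}
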